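\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A critical volume ratio for the Jarzynski equality with a piston of finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal gas of $N$ particles of mass $m$ pushes a free piston of mass
$\mu Nm$ until its volume has grown by a factor $R$. Tu and Zhou proposed
that the Jarzynski equality (JE) then acquires an extensive correction
$\sigma$, which they fitted to simulations. We analyze $\sigma$ for large
$N$ directly from Newton's laws and find a sharp transition. There is a
critical ratio $R_c$, with $3\mu<R_c^2<3\mu+3$, such that $\sigma/N$
vanishes if and only if $R\le R_c$. A finite inertia per particle therefore
suffices for the JE to hold at exponential order. We also give an explicit
formula for $\sigma/N$ that becomes exact for heavy pistons, and the exact
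leading behavior for light pistons. These results disprove the fitted
formula.
\end{abstract}
\maketitle

\section{Introduction}

Consider a gas in equilibrium at temperature $T=1/\beta$, confined by a
piston. If the piston follows a prescribed path, the work $w$ done on the gas
obeys the Jarzynski equality (JE) \cite{J97},
$\langle e^{-\beta w}\rangle=e^{-\beta\Delta F}$, as explicit calculations
confirm even for very fast expansions \cite{Lua,Bena}. If the piston is simply
removed, the JE fails. Murashita, Funo and Ueda expressed this failure through
the probability of reversed paths that have no forward partner \cite{MFU}. A
piston of finite mass lies between these cases. We study two
\textit{gedanken} experiments with such a piston.

Experiment 1: An ideal gas of $N$ point particles of mass $m$ is in canonical
equilibrium in a cylinder of volume $V_1$, closed by a frictionless piston of
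mass $M$ with vacuum outside. The bath is disconnected and the piston is
released from rest. All collisions are elastic. The piston is caught when the
volume reaches $V_2$, and $-w$ is its kinetic energy on arrival.

Experiment 2: The gas is in equilibrium in the volume $V_2$, and the piston is
launched inward with speed $u$. The run succeeds if the volume is reduced to
$V_1$ before the piston turns back.

Experiment 1 is the third experiment of Tu and Zhou \cite{TZ}. With
$R=V_2/V_1$, they wrote
\begin{equation}\label{gje}
\langle e^{-\beta w}\rangle=e^{-\beta(\Delta F+\sigma)}=R^{gN},
\end{equation}
so that $\sigma=(1-g)NT\ln R$. From simulations they inferred that $g$ depends
only on $x=M/(mN\ln R)$, and conjectured
\begin{equation}\label{fit}
g=\left[\frac{(2.87x)^{0.53}}{1+(2.87x)^{0.53}}\right]^{0.88/0.53}.
\end{equation}
They left the analytic determination of $\sigma$ open.

Later work has produced general relations for finite work sources. Jarzynski,
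Deffner and Rahav derived classical fluctuation theorems that include the
back-action on the source, and argued that the usual ones return at infinite
inertia \cite{JDR}. Quantum relations are known for explicit energy reservoirs
\cite{Aberg}, agents of finite mass \cite{Silva} and scattered particles
\cite{Jacob}. For a battery with a ground state, the JE is replaced by
inequalities \cite{Lipka}. To our knowledge, none of these works evaluates the
average in Eq.~(\ref{gje}) for a many-particle system at finite inertia.

We set $m=T=V_1=1$. The transverse motion plays no role, so let $E$ be the
initial axial kinetic energy of the gas. We define $\sigma$ and $g$ by
Eq.~(\ref{gje}), with the left side taken to be
\begin{equation}\label{AN}
A_N=\langle e^{-w};\,E\le N^2\rangle ,
\end{equation}
where the semicolon restricts the average to an event. The omitted states have
probability $e^{-N^2(1+o(1))}$. Their role is explained in
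Sec.~\ref{discussion}. Let $N\to\infty$ with $R>1$ fixed and
$M/N\to\mu\in(0,\infty)$. We prove the following.

(A) There is a number $R_c(\mu)>1$ such that $g\to1$ for $R\le R_c$, while
$\limsup g<1$ for $R>R_c$. It is the largest compression ratio that the piston
of Experiment 2 attains in a typical gas, allowing $u\to\infty$. It satisfies
\begin{equation}\label{Rc}
\frac{(R_c-1)^2(R_c+2)}{3R_c}\le\mu\le\frac{R_c^3-1}{3R_c},
\end{equation}
and hence $3\mu<R_c^2<3\mu+3$.

(B) For all $\mu$ and $R$, every limit point of $\sigma/N$ obeys
\begin{equation}\label{sandwich}
\Phi\!\left(\frac{\mu+1}{R^2}\right)\le\frac{\sigma}{N}\le
\Phi\!\left(\frac{\mu}{R^2}\right),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(z)=\max_{\alpha\ge0}\left[-\alpha z-\ln\int_0^1e^{-\alpha y^2}dy\right].
\end{equation}
The two bounds differ by at most $\frac12\ln(1+1/\mu)$.

(C) If $\mu\to0$ after $N\to\infty$, every limit point of $g$ obeys
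\begin{equation}\label{light}
g=\tfrac14\,x\ln^2x\,[1+o(1)].
\end{equation}

The paper is arranged as follows. Section~\ref{reverse} relates $A_N$ to
Experiment 2. Section~\ref{limit} shows that the motion in that experiment
becomes deterministic for large $N$. Section~\ref{generalized} derives
(A)--(C). Section~\ref{discussion} compares them with the simulations and
states what remains open.

\section{Derivation of bounds from the reversed experiment\label{reverse}}

Let $q,v\in\mathbb{R}^N$ be the positions and velocities of the particles,
with a fixed wall at the origin. Let $X$, $U$ and $K=MU^2/2$ be the position,
velocity and energy of the piston. Variables without a time argument denote
initial values unless stated otherwise. The letters $C,c$ denote positive
constants independent of $N$. We omit the null set of states that lead to
simultaneous collisions.

A collision at relative speed $r$ raises $U$ by $2r/(M+1)$ and reverses the
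relative velocity. Thus $X(t)$ is convex, and a particle must visit the fixed
wall between two collisions with the piston.

We shall often use the moment of inertia $MX(t)^2+|q(t)|^2$, a familiar tool
for hard particles \cite{Illner}. Its first derivative is continuous at
collisions, because the partners are at the same point and conserve momentum,
or else the particle is at the origin. Its second derivative is four times the
total energy. It therefore evolves as if there were no collisions:
\begin{equation}\label{virial}
MX(t)^2+|q(t)|^2=M(X+Ut)^2+|q+vt|^2 .
\end{equation}

Suppose that the piston leaves $X_1$ with outward energy $K>0$ and arrives at
$X_2$ with energy $K'$. Liouville's measure induces the flux measure
$dq\,dv\,dK$ on each surface of constant $X$, and the passage from one surface
to the other preserves it. The image consists of the time reversals of the
successful initial states of Experiment 2. Since $E+w$ is the final energy of
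the gas, any function $h\ge0$ of the trajectory satisfies
\begin{equation}\label{flux}
\int_0^\infty\!\!dK\,\langle he^{-w}\rangle_K
=\Big(\frac{X_2}{X_1}\Big)^{N}\!\!\int_0^\infty\!\!dK'\,
\langle h;\text{success}\rangle^{\rm rev}_{K'} .
\end{equation}
This is the standard microreversibility argument \cite{Crooks,Aberg,Jacob}. By
itself it says nothing about the single value $K=0$, which is the one we need.

We reach that value through the expansion symmetry of free motion
\cite{Niederer}. Take a trajectory that starts with the piston at rest at
$X=1$, and continue it without a catch. For $\lambda>0$, divide all positions
and the time by $1-\lambda t$. Straight lines remain straight, and the
velocities become $\lambda q(t)+(1-\lambda t)v(t)$. Colliding bodies undergo
the same affine change of velocity, so collisions remain elastic. We obtain a
new trajectory, with initial velocities $\lambda$ for the piston and
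$v+\lambda q$ for the gas. This change of the initial gas state has unit
Jacobian.

The new piston arrives at a point $R'\le R+1$ when $X(t)=R'(1-\lambda t)$. At
that moment Eq.~(\ref{virial}) gives $|q+vt|\le R'\sqrt{M+N}$. Hence the final
velocities $v'$ on the new trajectory obey
\begin{equation}\label{lens}
t|v|\le C\sqrt N,\qquad |v'-v(t)|\le C\lambda\sqrt N .
\end{equation}
Write $A(\lambda,R';W)=\langle e^{-w};E\le W\rangle$ for an expansion from $1$
to $R'$ with initial piston velocity $\lambda$. It is the integral of
$(2\pi)^{-N/2}e^{-|v'|^2/2}$ over the initial states with $E\le W$. Let $\tau$
be the time at which the original piston reaches $R$. Note that $|v(t)|$ never
increases.

If $R'\le R$, then $t\le\tau$, so $|v(\tau)|\le|v'|+C\lambda\sqrt N$. For
fixed $B$, $\lambda\le1$ and large $N$, this gives
\begin{equation}\label{comparelow}
A(\lambda,R';BN)\le e^{C\lambda N}A_N ,
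\end{equation}
where $C$ depends on $B$ but not on $\lambda$.

Next take $R'=R+1/N$ and $\lambda\le N^{-3}$. States with $|v|<1$ contribute
at most $1$ to $A_N$. For the others, Eq.~(\ref{lens}) gives $X(t)\ge R$ when
$N$ is large, so $|v'|\le|v(\tau)|+CN^{-5/2}$. Since
$|v(\tau)|\le\sqrt2N$, we find
\begin{equation}\label{compareup}
A_N\le1+2A(\lambda,R+1/N;2N^2).
\end{equation}

Let $P_N(u)$ be the probability of success in Experiment 2. By rescaling
lengths we see that it does not increase with $R$. Fix $u_*\ge0$ and average
Eq.~(\ref{compareup}) over $0<K<MN^{-6}/2$. Runs with $K'<Mu_*^2/2$ have
$e^{-w}\le e^{Mu_*^2/2}$. To the others we apply Eq.~(\ref{flux}), noting that
$K'\le2N^2+1$. The result is
\begin{equation}\label{upper}
A_N\le3e^{Mu_*^2/2}+CN^7R^N\sup_{u\ge u_*}P_N(u).
\end{equation}

A lower bound requires more than success, because Eq.~(\ref{comparelow}) is
useful only for small $\lambda$. We must show that $u$ can be tuned so that
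the piston arrives almost at rest.

\section{Motion of the piston for large $N$\label{limit}}

Chernov, Lebowitz and Sinai derived deterministic equations for a slow piston
between two gases, for a limited time and with a velocity cutoff \cite{CLS}.
We need fast pistons and both Maxwellian and cold gases, so we give a separate
proof based on the convexity of $X(t)$.

Let $\rho$ be a bounded probability density on $[0,R]$. Let $\nu$ be a
centered Gaussian law of standard deviation $\theta\ge0$, and put
$f=\rho\otimes\nu$. Take any sequence of initial states for Experiment 2 whose
empirical distributions converge to $f$, weakly and in second moments. Let the
launch speeds converge to $u$, with $(u,\theta)\ne(0,0)$, and let the piston
move without a catch.

\emph{We claim that the paths $X_N$ and their velocities converge, uniformly
on bounded time intervals, to a convex $C^1$ path $X$ and its velocity. This
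path depends only on $\mu$, $u$ and $f$, and $\min X_N\to\min X>0$.}

\textit{Step 1: Bounds.} Fix a bounded time interval. Energy conservation
bounds the piston speed, so a subsequence of $X_N$ converges to a convex
Lipschitz path $X$. Equation~(\ref{virial}) gives
\[
(\mu+1)X(t)^2\ge\mu(R-ut)^2+\theta^2t^2+\int q^2\rho\,dq .
\]
Thus $X\ge c$, and the minimum of $X_N$ is attained within a bounded time.

After $k$ collisions with the piston, a particle of initial velocity $v_0$ has
speed at most $|v_0|+Ck$. It must travel at least $2c$ before the next one.
Summing the flight times shows that both its speed and its number of
collisions are at most $C(1+|v_0|)$. The same is true of test particles that
reflect from the path $X$ by the rule $v\to2\dot X-v$. Below, $G(v_0)$ denotes
any bound of the form $e^{C(1+|v_0|)}$. All such bounds are integrable with
respect to $\nu$.

\textit{Step 2: The test particles cannot focus.} Fix $v_0$. Divide the time
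interval into $C(1+|v_0|)$ parts, so short that a particle reflects at most
once in each. Classify the initial positions by what happens in each part: no
reflection, one at the wall, or one at the piston. There are at most $G(v_0)$
classes.

Two particles in the same class never approach each other, in the following
sense: at the end of each part, their distance is at least its initial value,
and the one on the right has the larger or equal velocity. Free flight and
reflection at the wall preserve this property. For the piston, let particle 1
be on the right, with $v_1\ge v_2$. Let the collisions occur at $t_1<t_2$,
with piston velocities $U_1\le U_2$, and let $\bar U\in[U_1,U_2]$ be the mean
piston velocity between them. The distances at $t_1$ and $t_2$ are
\[
(v_2-\bar U)(t_2-t_1)\le(v_1+\bar U-2U_1)(t_2-t_1).
\]
Afterwards particle 2 is on the right, and $2U_2-v_2\ge2U_1-v_1$, as required.

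In each class and each part, at most one particle is tangent to $X$, and at
most one passes through any given kink of $X$. We discard these countably many
particles as the induction proceeds. It follows that, for every time $t$ and
every interval $I$,
\begin{equation}\label{density}
\rho\{q_0:\ q(t;q_0,v_0)\in I\}\le G(v_0)\,|I| .
\end{equation}
The bound still holds if, from some time onward, the particles are continued
along straight lines.

\textit{Step 3: The limiting equation.} Let $J_t$ be the total impulse that a
test particle gives to the piston up to time $t$. By Step 2, almost every
particle meets $X$ only transversally, at points of differentiability, and not
at time $t$. For such a particle, the collision times and velocities of nearby
real particles converge to those of the test particle. The impulses are
bounded by $C(1+v_0^2)$, so they are uniformly integrable. Momentum balance
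therefore passes to the limit:
\begin{equation}\label{meanfield}
\mu[\dot X(t)+u]=\int J_t\,df .
\end{equation}
A particle that collides during $(t,t+\epsilon)$ is within
$C(1+|v_0|)\epsilon$ of the piston at time $t$. By Eq.~(\ref{density}), the
right side of Eq.~(\ref{meanfield}) is Lipschitz in $t$, and so is $\dot X$.

\textit{Step 4: Uniqueness.} Suppose that two solutions $X$ and $Y$ agree up
to some time, which we take as the new time origin. Put
$\Delta=\max_{[0,d]}|\dot X-\dot Y|$ and let $t\le d$. Call a particle fast if
its speed at the new origin exceeds a large number $v_*$, and slow otherwise.
The constants below are independent of $v_*$ and of the small number $d$.

A fast particle keeps at least half of its speed during $[0,d]$, so it stays
much faster than the piston. Its successive collision times $t_j$ and outgoing
speeds $s_j$ obey
\begin{align*}
s_j(t_{j+1}-t_j)&=X(t_j)+X(t_{j+1}),\\
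s_{j+1}&=s_j-2\dot X(t_{j+1}).
\end{align*}
Since $\dot X$ is Lipschitz, each collision multiplies the discrepancy between
the two solutions by at most $C$ and adds at most $C\Delta$. If the numbers of
collisions up to time $t$ agree, the impulses thus differ by at most
$G\Delta$. If they do not, then in one solution the particle is within
$G\Delta$ of the piston at time $t$. By Eq.~(\ref{density}), such particles
have measure at most $G\Delta$. All fast particles have $|v_0|\ge v_*/C-1$.
For large $v_*$, they therefore change the right side of
Eq.~(\ref{meanfield}) by at most $\mu\Delta/2$.

For small $d$, a slow particle reflects at most once. Let $y+vt$ be its
incoming line, with $v>\dot X(0)$, since otherwise it misses the piston. Let
$t_\eta$ be the length of the part of $[0,t]$ on which $\dot X\le\eta$. By
convexity, its impulse during $[0,t]$ is
\[
2\int_{\dot X(0)}^{v}d\eta\;\mathbf{1}\left[y+vt_\eta\ge X(t_\eta)\right].
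\]
If $\tilde t_\eta$ is the corresponding time for $Y$, then
$\int|t_\eta-\tilde t_\eta|\,d\eta\le d\Delta$. The indicators for $X$ and $Y$
differ only if
\[
|y+vt_\eta-X(t_\eta)|\le C(1+|v_0|)|t_\eta-\tilde t_\eta|+d\Delta .
\]
Applying Eq.~(\ref{density}) and integrating over $\eta$ and $v_0$ bounds the
contribution of the slow particles by $Cd\Delta$.

Altogether $\mu\Delta\le(\mu/2+Cd)\Delta$, so $\Delta=0$ for small $d$. The
solution is unique, and the whole sequence $X_N$ converges. The velocities are
monotone and have a continuous limit, so they converge uniformly too. This
proves the claim.

Rescaling all velocities only changes the unit of time, so we may normalize
$\theta=1-u$ with $0\le u\le1$. The case $u=1$ is a cold gas. Let
$\xi_\rho(u)=\min X$. Clearly $\xi_\rho(0)=R$. Moreover, $\xi_\rho$ is
continuous: given $u_k\to u$, choose finite systems that approximate the
$k$th limit within $1/k$, and apply the claim to that sequence.

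We now obtain the lower bound
\begin{equation}\label{lower}
\liminf\frac{\ln A_N}{N}\ge S(\rho)\equiv-\int\rho\ln\rho\,dq
\quad\text{if }\min_u\xi_\rho\le1 .
\end{equation}
Fix small $\epsilon,\delta>0$. By continuity, some $u\in(0,1)$ has
$1<\xi_\rho(u)<1+\epsilon$. Return to unit temperature, where the launch speed
is $u'=u/(1-u)$. Since $\dot X$ is continuous, the limiting piston passes some
point $X_1\in(\xi_\rho(u),1+\epsilon)$ with speed less than $\delta$.

Draw the positions independently from $\rho$ and the velocities from the
Maxwell law. By the claim, with probability tending to one, the real piston
also reaches $X_1$ with speed less than $\delta$. This holds uniformly for
$K'-Mu'^2/2\in[0,1]$. The total energy is at most $BN$, with $B$ independent
of $\delta$. By the law of large numbers for $\sum_i\ln[R\rho(q_i)]$, the same
event has equilibrium probability at least $R^{-N}e^{NS(\rho)-o(N)}$.
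Equation~(\ref{flux}), with $K=M\lambda^2/2$, now gives
\[
\int_0^{M\delta^2/2}\!dK\,A(\lambda,R/X_1;BN)\ge X_1^{-N}e^{NS(\rho)-o(N)} .
\]
By Eq.~(\ref{comparelow}), the lower limit in Eq.~(\ref{lower}) is at least
$S(\rho)-\ln(1+\epsilon)-C\delta$. Letting first $\delta$ and then $\epsilon$
tend to zero completes the proof.

\section{Generalized JE\label{generalized}}

\textit{The critical ratio.} For the uniform density $\rho=1/R$, define
\begin{equation}\label{defRc}
R_c(\mu)=\max_{0\le u\le1}\frac{R}{\xi_{1/R}(u)} .
\end{equation}
Rescaling lengths shows that this number does not depend on $R$.

If $R\le R_c$, Eq.~(\ref{lower}) applies with $S=\ln R$. Equation~(\ref{upper})
with $u_*=0$ and $P_N\le1$ gives the opposite bound. Hence $g\to1$.

Let $R>R_c$, and suppose that $P_N(u_N)\ge e^{-o(N)}$ along a subsequence. By
Cram\'er's theorem, any fixed deviation of the empirical mean of $v^2$, or of
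a bounded continuous function, is exponentially unlikely. We can therefore
choose successful initial states whose empirical distributions tend to
equilibrium, second moments included. Divide the velocities by $1+u_N$ and
pass to a subsequence on which $u_N/(1+u_N)\to u$. Section~\ref{limit} gives
$\xi_{1/R}(u)\le1$, contrary to $R>R_c$. Thus $\sup_uP_N(u)\le e^{-cN}$ for
large $N$, and Eq.~(\ref{upper}) gives $\limsup g<1$.

To locate $R_c$, first take a cold gas with $u=1$ and write $\xi=\xi_\rho(1)$.
Particles that start below $\xi$ never move, so they cancel from
Eq.~(\ref{virial}). At $t=R$ that equation yields
\begin{equation}\label{cold}
\mu\xi^2\le\int_\xi^Rq^2\rho\,dq .
\end{equation}
For $R=R_c$ and uniform $\rho$ we have $\xi\ge1$. This gives the right half of
Eq.~(\ref{Rc}), which also shows that $R_c>1$.

Next consider a run that succeeds at time $\tau$. Put $y_i=q_i+v_i\tau$ and
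$Z=R-u\tau$, so that Eq.~(\ref{virial}) reads
\begin{equation}\label{success}
M+\sum_iq_i(\tau)^2=MZ^2+\sum_iy_i^2 .
\end{equation}
A particle with $q_i\le1$ has $q_i(\tau)\le|y_i|$. Indeed, if $|y_i|\le1$ it
never meets the piston, and otherwise $q_i(\tau)\le1<|y_i|$. Using
$q_i(\tau)\le1$ for the remaining particles, we obtain
$\sum_{q_i>1}(y_i^2-1)\le M$. For $1<R<R_c$, typical runs with a suitable $u$
succeed in a bounded time. The law of large numbers then gives
\[
\mu\ge\frac1R\int_1^R(q^2-1)\,dq=\frac{(R-1)^2(R+2)}{3R}.
\]
Letting $R\to R_c$ completes the proof of (A).

\textit{The size of $\sigma$.} By the Gibbs variational principle, $\Phi(z)$
is the minimum of $\int p\ln p\,dy$ over densities $p$ on $[0,1]$ with
$\int y^2p\,dy\le z$. The minimizer is a truncated Gaussian, which is uniform
for $z\ge1/3$. Stretch the minimizer for $z=\mu/R^2$ to a density $\rho$ on
$[0,R]$. Then $\int q^2\rho\,dq\le\mu$, so Eq.~(\ref{cold}) forces
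$\xi_\rho(1)\le1$. Since $S(\rho)=\ln R-\Phi(\mu/R^2)$, Eq.~(\ref{lower})
gives the right half of Eq.~(\ref{sandwich}).

For the left half, Eq.~(\ref{success}) shows that success requires
$|q+v\tau|^2\le M+N$, whatever the launch speed. Apart from a
superexponentially unlikely event, $1\le|v|\le N$. Then $\tau\le C\sqrt N$,
and rounding $\tau$ to a multiple of $1/N$ changes $|q+v\tau|$ by at most $1$.
So only $CN^{3/2}$ fixed times need be considered. At each such time $t$,
\[
\langle e^{-\alpha(q_i+v_it)^2/R^2}\rangle\le\int_0^1e^{-\alpha y^2}dy .
\]
To see this, extend $q_i$ symmetrically to $[-R,R]$, and note that the
integral of a Gaussian over an interval of given length is largest when the
interval is centered. Chernoff's bound gives
\[
\sup_uP_N(u)\le\exp\left[-N\Phi\big((\mu+1)/R^2\big)+o(N)\right].
\]
The density uniform on $[0,1/R]$ shows that $\Phi((\mu+1)/R^2)\le\ln R$, so
the first term of Eq.~(\ref{upper}) with $u_*=0$ is harmless. This proves
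Eq.~(\ref{sandwich}).

Shrinking a density by the factor $\sqrt{\mu/(\mu+1)}$ raises
$\int p\ln p\,dy$ by $\frac12\ln(1+1/\mu)$. This bounds the gap and completes
(B). In particular, for heavy pistons and $N\to\infty$,
\begin{equation}\label{heavy}
\frac{\sigma}{NT}=\Phi\!\left(\frac{MV_1^2}{NmV_2^2}\right)+O(1/\mu)
\end{equation}
uniformly in $R$. The scaling variable is $\mu/R^2$ rather than $x$. The
function $\Phi(z)$ vanishes for $z\ge1/3$, behaves as
$\frac{45}{8}(\frac13-z)^2$ just below $1/3$, and approaches
$-\frac12\ln(\pi ez/2)$ as $z\to0$.

\textit{Light pistons: lower bound.} Let $\ell=\ln(1/\mu)$ be large and put
$b=\ell^{-2}$. Choose $\rho(1+z)=\mu/(2z)$ for $\mu\le z\le b$, and spread the
remaining mass uniformly over $[0,1]$. Take a cold gas with $u=1$.

Each first collision multiplies the piston speed by $(M-1)/(M+1)$. In the
absence of recollisions, the limiting speed at $1+z$ is therefore
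$\max(z,\mu)/b$. The piston then crosses the layer $[1,1+b]$ in a time
$b[1+\ln(b/\mu)]<1$. A struck particle has speed at most $2$ and must travel
at least $2$ to return, so there are indeed no recollisions. Hence
$\xi_\rho(1)\le1$, and Eq.~(\ref{lower}) applies with
\begin{equation}\label{lightlow}
S(\rho)\ge\frac\mu2\int_\mu^b\ln\frac z\mu\,\frac{dz}z
=\frac\mu4(\ell-2\ln\ell)^2 .
\end{equation}

\textit{Light pistons: upper bound.} We first show that a successful run is
short. For particle $i$, let $d_i$ be the sum of its impulses on the piston,
each multiplied by the time remaining until $\tau$. Then $\sum_id_i=M(1-Z)$.
Unfolding the reflections at the fixed wall gives $q_i(\tau)-|y_i|\le d_i$,
and so $q_i(\tau)^2-y_i^2\le2d_i$. Equation~(\ref{success}) becomes
$Z^2-1\le2(1-Z)$, that is, $Z\ge-3$. For any number of particles we thus have
\begin{equation}\label{time}
\tau\le\tau_0\equiv(R+3)/u .
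\end{equation}

Use Eq.~(\ref{upper}) with $u_*=\ell^{3/4}$. Its first term is
$3\exp[O(N\mu\ell^{3/2})]$. For $u\ge u_*$, replace the gas by a Poisson gas
of intensity $N\phi(v)\,dq\,dv$ on $[0,R]\times\mathbb{R}$, where $\phi$ is
the Maxwell density. Let $\tilde P(u)$ be its probability of success.
Conditioning on exactly $N$ particles and using Stirling's formula gives
\begin{equation}\label{poisson}
R^NP_N(u)\le e\sqrt N\,e^{N(R-1)}\tilde P(u).
\end{equation}

As in the theory of the Rayleigh gas \cite{DGL}, the particles not yet struck
remain Poissonian, given the past of the piston. Let $s(t)>0$ be the inward
speed of the piston. First collisions at relative speed $r$ occur at the rate
$Nr\phi(r-s)\chi\,dr$. Here $\chi=1$ if the free path of the particle has not
met the piston earlier, and $\chi=0$ otherwise. Convexity and $X\ge1$ imply
$\chi=1$ whenever $r-s\le2/\tau_0$.

Let $r_k$ and $s_k$ be the values just before the $k$th first collision. Stop
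the process at success, at the turning point, or at $\tau_0$, whichever comes
first. For bounded $\psi\ge0$, the exponential supermartingale of a point
process \cite{Bremaud} gives $\langle e^{\Lambda}\rangle\le1$, where
\begin{align*}
\Lambda={}&-\sum_kr_k\psi(s_k)\\
&+N\int dt\int_0^\infty dr\,r\phi(r-s)\chi\,[1-e^{-r\psi(s)}].
\end{align*}
We choose the nonincreasing function
\[
\psi(s)=\frac{\ln(1+s/s_0)}{s}+2u_*\mathbf{1}[s\le u_*],\qquad
s_0=\mu ue^{-2\sqrt\ell},
\]
and bound $\Lambda$ from below on successful runs. The $k$th first collision
lowers $s$ by $2r_k/(M+1)$, and recollisions also lower it. Hence
\[
\sum_kr_k\psi(s_k)\le\frac{M+1}2\int_0^u\psi\,ds
=\frac{M+1}4\,[\ell^2+O(\ell^{3/2})].
\]

Replacing $\chi$ by $1$ changes $\Lambda/N$ by at most
$\tau_0\int_{2/\tau_0}^\infty(v+u)\phi(v)\,dv$. This is at most
$Ce^{-c\ell^{3/2}}=O(\mu)$. The integral over $r$ then equals $s-D(s)$, with
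\[
D(s)=\int_0^\infty r\phi(r-s)\,[e^{-r\psi(s)}-e^{-2rs}]\,dr .
\]
For $s\le u_*$ we have $\psi\ge2s$, so $D\le0$. For $u_*<s\le u$ we have
$\psi\le2\ell^{1/4}$ and $e^{-s\psi}\le s_0/s$. Completing the square gives
\[
D\le(s+1)e^{-s\psi+\psi^2/2}\le2s_0e^{2\sqrt\ell}=2\mu u .
\]
By Eq.~(\ref{time}), $\int D\,dt\le2\mu(R+3)$, whereas $\int s\,dt=R-1$. Thus
every successful run has
\[
\Lambda\ge N(R-1)-\tfrac14N\mu\,[\ell^2+O(\ell^{3/2})]-o(N),
\]
uniformly in $u\ge u_*$. Markov's inequality and Eqs.~(\ref{poisson}) and
(\ref{upper}) now give
\[
\limsup\frac{\ln A_N}{N}\le\frac\mu4\,[\ell^2+O(\ell^{3/2})].
\]
This matches Eq.~(\ref{lightlow}). Dividing by $\ln R$ proves (C).

\section{Discussion and Conclusion\label{discussion}}

Three points deserve comment.

(i) The restriction in Eq.~(\ref{AN}) cannot be dropped for all masses. For
$M=m$, a particle of very large speed $v$ that strikes first gives its entire
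energy to the piston. Since $\int\phi(v)e^{v^2/2}dv$ diverges, the
unrestricted average is infinite. The restriction can only lower the average,
so all our lower bounds on $g$ hold without it.

For $\mu>R^2$ the restriction has no effect on the limit. In Experiment 1 put
$\kappa=|v(\tau)|/|v|$. Differentiating Eq.~(\ref{virial}) at the arrival time
and using the Cauchy--Schwarz inequality gives
\[
R\sqrt{M(1-\kappa^2)}-R\kappa\sqrt N\le\sqrt{(M+N)R^2-M}.
\]
For $\mu>R^2$ this forces $\kappa\ge c$. Then $-w\le(1-c^2)E$, and the
contribution of $E>N^2$ tends to zero.

(ii) Equation~(\ref{fit}) does not describe the ensemble average at large $N$.
In the simulated range $1.1\le R\le1.9$, result (A) gives $g\to1$ for every
$x\ge1.61$, whereas the fit gives about $0.54$ at $x=1.61$. At the test point
of Ref.~\cite{TZ}, $\mu=4$ and $R=1.1$, the reported value is $0.8846$ and the
limit is exactly $1$, with or without the restriction. Result (B) gives
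$g\to0$ as $R\to\infty$ at fixed $x$, so $g$ is not a function of $x$ alone.
Result (C) replaces the power law $x^{0.88}$.

Exponential averages are known to be dominated by rare runs \cite{J06}, and
here this produces a definite ceiling. The ratio $\kappa$ is independent of
$E$, since it is unchanged when all velocities are rescaled. For fixed $k<1$
it follows that $A_N\ge[1-o(1)]k^{-N}\mathrm{Prob}(\kappa\le k)$. By
Eq.~(\ref{upper}), the event $\kappa\le k$ is exponentially unlikely for every
$k<1/R$. So is any fixed relative excess of $E$ over $N/2$. With probability
tending to one, a sample average over $e^{o(N)}$ runs therefore gives
\begin{equation}
g_{\rm sample}\le\frac{1-R^{-2}}{2\ln R}+o(1).
\end{equation}
The ceiling is below $1$ for every $R>1$, and is about $0.91$ at $R=1.1$. The
simulations of Ref.~\cite{TZ} used $500$ runs with $N\ge1000$, so this offers
a natural explanation of the reported deficit.

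(iii) All our results concern the extensive part of $\sigma$. For $R\le R_c$
we have shown $\sigma=o(N)$, not $\sigma=0$. We have no closed formula for
$R_c$, although Eq.~(\ref{Rc}) confines the transition to an interval of $\mu$
of length $1-1/R$. For $R>R_c$ we have bounded the limit points of $\sigma/N$,
sharply for heavy and for light pistons, but have not proved that the limit
exists at intermediate masses.

To summarize, the extensive correction to the JE does not fade gradually as
the piston becomes heavier. It is absent exactly when the piston, thrown back
into the equilibrium gas, can restore the initial volume, and a finite mass of
about $Nm(V_2/V_1)^2/3$ is enough for this. For large masses the correction
beyond that threshold is given by Eq.~(\ref{heavy}), and for small masses the
approach to free expansion is given by Eq.~(\ref{light}). It would be
interesting to learn how the threshold changes when the particles interact.

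\end{document}
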